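\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ib}{\int_{\partial K}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remarks}[claim]{Remarks}
\newenvironment{proof}[1][Proof]{\par\noindent\textsl{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\title{Brunn--Minkowski inequality for the Laplacian\\ with a strong Robin coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} We consider the lowest eigenvalue $\lambda_\beta(K)$ of the Laplacian on a convex body $K\subset\R^n$ with the boundary condition $\partial_\nu u+\beta u=0$. For bodies with a given upper bound on the curvature and on the diameter, we prove that $\lambda_\beta^{-\gamma}$ is concave under Minkowski addition whenever $0<\gamma<\frac12$ and $\beta$ is large enough. The range of exponents is optimal, equality occurs only for translates, and the deficit controls the squared $H^1$ distance of the support functions modulo translations. The bodies may have flat faces, and log-concavity of the Robin ground state is not used.}
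\end{quote}

\section{Introduction}

It has been known since the work of Brascamp and Lieb \cite{BL} that the lowest Dirichlet eigenvalue of a convex body, raised to the power $-\frac12$, is concave with respect to Minkowski addition. The equality case was determined by Colesanti \cite{Co1}, and this gives uniqueness in the Minkowski problem for the eigenvalue studied by Jerison \cite{Je}. These results are closely tied to the log-concavity of the ground state and to its vanishing at the boundary.

Much less is known for other boundary conditions. The Robin version of the inequality was listed as an open problem by Holle \cite{Ho}. It holds for parallel rectangular boxes, where the variables separate \cite{KW}, and Bucur and Fragal\`a recently obtained an inequality of this type for mixed Dirichlet--Neumann conditions on planar curvilinear sectors \cite{BF}. One obstacle is that the Robin ground state need not be log-concave, as Andrews, Clutterbuck and Hauer discovered \cite{ACH}. Log-concavity is restored for strong coupling on uniformly convex domains of sufficient smoothness \cite{CF,YZ}. This alone does not yield the inequality: the usual supremal convolution of two ground states may now be attained at a boundary point, where the differential equation cannot be applied.

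Nor does the inequality follow from the convergence of the Robin eigenvalue to the Dirichlet one. That argument gives a threshold for the coupling which depends on the pair of bodies, and it gives no control as they approach each other. The question is whether one value of the coupling works for a whole class of bodies.

We answer it affirmatively in Theorem~\ref{main} by comparing the second variations of the two eigenvalues. The use of second variations in Brunn--Minkowski theory is familiar from \cite{Co2,KM}; for Robin problems they were computed in \cite{BW}. We show that the large terms in the Robin expression combine into a square, and that what remains is close to the Dirichlet expression. The latter is then written as a nonnegative integral which vanishes only for translations. This step is an infinitesimal form of the convolution argument of \cite{ALL,Co1}, combined with the strict log-concavity proved in \cite{AC}. The comparison needs an elliptic estimate uniform in the coupling, which is derived in the appendix.

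\section{Main results}

Let $n\ge2$ and $\beta>0$. For a convex body $K\subset\R^n$ put
\begin{equation}\label{ray}
\lambda_\beta(K):=\min_{0\ne\varphi\in H^1(K)}
\frac{\int_K|\nabla\varphi|^2+\beta\ib\varphi^2}{\int_K\varphi^2}\,,
\end{equation}
and let $\lambda_\infty(K)$ be the lowest Dirichlet eigenvalue. Given $r,D>0$, we denote by $\KK(r,D)$ the class of bodies with the following two properties:
\begin{itemize}
\item $K=L+rB$, where $L$ is compact and convex and $B$ is the unit ball; for a smooth body this says that the principal curvatures do not exceed $1/r$,
\item the diameter of $K$ is at most $D$.
\end{itemize}
The class is closed under the combinations $K_t=(1-t)K_0+tK_1$. It contains all convex $C^{1,1}$ bodies with the stated bounds, rounded polytopes among them. We measure the distance of two bodies through their support functions,
$$
\delta(K_0,K_1):=\min_{a\in\R^n}\|h_{K_1}(\theta)-h_{K_0}(\theta)-a\cdot\theta\|_{H^1(S^{n-1})}\,.
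$$
Our conclusions are the following.
\begin{itemize}
\item For each $\gamma\in(0,\frac12)$ there are positive $\beta_0$ and $c$, depending only on $n,r,D,\gamma$, such that
\begin{equation}\label{BM}
\begin{split}
\lambda_\beta(K_t)^{-\gamma}\ge{}&(1-t)\lambda_\beta(K_0)^{-\gamma}+t\lambda_\beta(K_1)^{-\gamma}\\
&+c\,t(1-t)\,\delta(K_0,K_1)^2
\end{split}
\end{equation}
for all $\beta\ge\beta_0$, $K_0,K_1\in\KK(r,D)$ and $t\in[0,1]$; see Theorem~\ref{main}. In particular, $\lambda_\beta$ is convex on $\KK(r,D)$, strictly so modulo translations.
\item The Dirichlet exponent $\gamma=\frac12$ is not admissible for large finite $\beta$, and for $n\ge3$ the threshold $\beta_0$ must grow at least like $1/r$ as $r\to0$; see Remarks~\ref{rem}a,b.
\item For $\beta\ge\beta_0$ the associated Minkowski problem has at most one solution, up to translation, among the smooth positively curved bodies of the class; see Remark~\ref{rem}c.
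\end{itemize}
The threshold comes from a compactness argument and is not explicit. We do not decide whether its dependence on $D$ can be removed, and the theorem says nothing about $\beta<\beta_0$.

\section{Preliminaries}

\subsection{Geometry of the bodies and their deformations}\label{geom}

Since $\lambda_\beta(rK)=r^{-2}\lambda_{r\beta}(K)$, we may put $r=1$. We write $\KK=\KK(1,D)$, and $\KK_+$ for the subclass of $C^\infty$ bodies with positive principal curvatures. For $K\in\KK_+$ let $\nu$ be the outer normal, $A$ the Weingarten map, $H=\mathrm{Tr}\,A$, and $\nabla_\Gamma$ the gradient along $\partial K$. Thus $0<A\le1$. We abbreviate $M[\zeta]:=M\zeta\cdot\zeta$ for a symmetric matrix $M$.

Around each of its points $\partial K$ is a graph over a disc of fixed radius, with uniformly bounded second derivatives. The constants in the trace, extension, embedding and interpolation theorems are therefore uniform over the class. Unless stated otherwise, $C$ denotes a constant depending only on $n$ and $D$.

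Any sequence $K_j\in\KK$ can be translated so that $B\subset K_j$, and then a subsequence converges to some $K\in\KK$ in the Hausdorff metric. The radial functions $\rho_j$ are bounded in $C^{1,1}(S^{n-1})$, so they converge in $C^1$ to the radial function $\rho$ of $K$. The bi-Lipschitz maps
$$
\Psi_j:K\to K_j\,,\qquad \Psi_j(x)=\frac{\rho_j(x/|x|)}{\rho(x/|x|)}\,x\,,
$$
thus tend to the identity in $W^{1,\infty}$. In particular, $\lambda_\beta$ is continuous on $\KK$. Convergence of functions defined on $K_j$ or $\partial K_j$ will mean convergence of their compositions with $\Psi_j$.

Let now $K\in\KK_+$ and $\eta\in C^\infty(S^{n-1})$. For small $|t|$ the function $h_K+t\eta$ is the support function of a smooth positively curved body $K_t$; see \cite{Sch} for the facts about convex bodies used here. We regard $\eta$ also as a function on $\partial K$ by means of the Gauss map, so that $\nabla_\Gamma\eta=A\nabla_{S^{n-1}}\eta$. The point of $\partial K_t$ with the normal $\nu(x)$ is
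\begin{equation}\label{X}
x+tX(x)\,,\qquad X=\eta\nu+\tau\,,\quad \tau=A^{-1}\nabla_\Gamma\eta\,.
\end{equation}
Its signed distance from $\partial K$ is $t\eta+\frac12t^2A[\tau]+O(t^3)$, and its projection to $\partial K$ is $x+t\tau+O(t^2)$. Hence $\partial K_t$ is the normal graph over $\partial K$ of
\begin{equation}\label{graph}
s_t=t\eta-\tfrac12t^2A^{-1}[\nabla_\Gamma\eta]+O(t^3)\,.
\end{equation}
The natural norm of the deformation is
$$
\nn{\eta}^2:=\ib\big(A^{-1}[\nabla_\Gamma\eta]+\eta^2\big)\,.
$$
Since $A\le1$ and the surface element equals $\det A^{-1}\,d\theta$, we have
\begin{equation}\label{norms}
\|\eta\|_{H^1(\partial K)}\le\nn{\eta}\,,\qquad \|\eta\|_{H^1(S^{n-1})}\le\nn{\eta}\,.
\end{equation}

\subsection{Robin Laplacians on the deformed bodies}

\subsubsection{The ground states}

We write $\lambda=\lambda_\beta(K)$ and $\Lambda=\lambda_\infty(K)$, and denote by $u$ and $U$ the corresponding positive eigenfunctions, normalized in $L^2(K)$. As $K$ contains a unit ball, $\lambda\le\Lambda\le C$. On the boundary we put
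$$
z:=-\partial_\nu u=\beta u\,,\qquad Z:=-\partial_\nu U\,,\qquad G:=\nabla_\Gamma u\,.
$$
Under the deformation $K_t$ the eigenvalues and eigenfunctions depend smoothly on $t$, and the eigenfunctions can be extended smoothly in $(x,t)$ across the boundary; cf.~\cite[Chap.~5]{HP}. Dots will stand for $t$-derivatives at $t=0$, and $v:=\dot u$, $V:=\dot U$.

We need two known results about the Dirichlet problem. The concavity of $\Lambda(K_t)^{-1/2}$ \cite{BL,Co1} means that
\begin{equation}\label{BL}
\ddot\Lambda\ge\tfrac32\,\dot\Lambda^2/\Lambda\,.
\end{equation}
By \cite{AC}, for $K\in\KK_+$ we have
\begin{equation}\label{AC}
W:=-\nabla^2\log U\ge\pi^2D^{-2}\,,\qquad \Lambda_2-\Lambda\ge3\pi^2D^{-2}\,,
\end{equation}
where $\Lambda_2$ is the second Dirichlet eigenvalue. The first bound is the limit, at coinciding points, of the modulus of concavity established there.

\subsubsection{Estimates uniform in the coupling}

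\begin{theorem}\label{unif}
For $K\in\KK_+$ and $\beta\ge1$, both $u$ and $U$ are bounded by $C$ in $W^{2,4n}(K)$, and hence in $C^{1,3/4}(K)$.
\end{theorem}
This is proved in the appendix. It implies that $z$, $Z$ and $G$ are bounded in $C^{3/4}(\partial K)$. Along a boundary geodesic of length $s$ the function $u=z/\beta$ changes by at most $Cs^{3/4}/\beta$, so Taylor's formula gives $s|G|\le Cs^{3/4}/\beta+Cs^{7/4}$. Choosing $s=1/\beta$ and then interpolating, we get
\begin{equation}\label{G}
\|G\|_\infty\le C\beta^{-3/4}\,,\qquad \|G\|_{C^{2/3}(\partial K)}\le C\beta^{-1/12}\,.
\end{equation}

\begin{lemma}\label{conv}
Let $K_j\in\KK_+$ converge to $K\in\KK$ as in Sec.~\ref{geom}, and let $\beta_j\to\infty$. Then $\lambda_j,\Lambda_j\to\Lambda$, $u_j,U_j\to U$ uniformly, and $z_j,Z_j\to Z$ in $C^{2/3}(\partial K)$, where $\Lambda,U,Z$ refer to $K$. Moreover, $U\in W^{2,4n}(K)$ and $\min Z>0$.
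\end{lemma}
\begin{proof}
Extend $u_j$ to a bounded sequence in $W^{2,4n}(\R^n)$. Any subsequence has a further one along which $u_j$ converges in $C^1_{\rm loc}$ and $\lambda_j$ converges. The limit is a normalized nonnegative eigenfunction of the Laplacian in $K$. It vanishes on $\partial K$, because $u_j\le C/\beta_j$ on $\partial K_j$, and so it equals $U$. The same argument applies to $U_j$. The normal derivatives converge uniformly and are bounded in $C^{3/4}$, hence they converge in $C^{2/3}$. Finally, $Z>0$ by the Hopf lemma, since $K$ satisfies the interior ball condition.
\end{proof}

\subsubsection{The first two variations}

Let us introduce the form $Q_\mu(\varphi):=\int_K(|\nabla\varphi|^2-\mu\varphi^2)$ and the boundary functions
\begin{align*}
q&:=(\beta^2+\lambda-\beta H)u^2-|G|^2\,,\\
\varrho&:=\big(H^2-|A|^2-2\lambda-\lambda H/\beta\big)z^2/\beta+(H-2\beta)|G|^2-2A[G]\,.
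\end{align*}
By Theorem~\ref{unif} and (\ref{G}),
\begin{equation}\label{small}
|q-z^2|\le C\beta^{-1}\,,\qquad |\varrho|\le C\beta^{-1/2}\,.
\end{equation}

\begin{lemma}\label{var}
For $K\in\KK_+$ we have $\dot\lambda=-\ib q\eta$, $\;2\int_Kuv=-\ib u^2\eta$, and
\begin{equation}\label{robin}
\begin{split}
\ddot\lambda={}&\ib\Big(qA^{-1}[\nabla_\Gamma\eta]+\beta u^2|\nabla_\Gamma\eta|^2+(Hz^2+\varrho)\eta^2\Big)+2Q_\lambda(v)\\
&+2\beta\ib(v-z\eta)^2+4\ib(H-\lambda/\beta)z\eta\,(v-z\eta)\\
&+4\ib\eta\,G\cdot\nabla_\Gamma v\,.
\end{split}
\end{equation}
In the Dirichlet case, $\dot\Lambda=-\ib Z^2\eta$ and
\begin{equation}\label{dir}
\ddot\Lambda=J+2Q_\Lambda(V)\,,\qquad J:=\ib Z^2\big(A^{-1}[\nabla_\Gamma\eta]+H\eta^2\big)\,.
\end{equation}
If $\tilde V\in H^1(K)$ has the trace $Z\eta$ and is orthogonal to $U$, then
\begin{equation}\label{min}
Q_\Lambda(V)\le Q_\Lambda(\tilde V)\,,\qquad \|V\|_{H^1}\le C\|\tilde V\|_{H^1}\,.
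\end{equation}
\end{lemma}
\begin{proof}
For smooth $f$ and $g$, integration in normal coordinates gives, up to $O(t^3)$,
\begin{align*}
\int_{K_t}f&=\int_Kf+\ib\Big(fs_t+\tfrac12(\partial_\nu f+Hf)s_t^2\Big)\,,\\
\int_{\partial K_t}g&=\ib\Big(g+(\partial_\nu g+Hg)s_t+\tfrac12g|\nabla_\Gamma s_t|^2\Big)\\
&\quad+\tfrac12\ib\big(\partial_\nu^2g+2H\partial_\nu g+(H^2-|A|^2)g\big)s_t^2\,.
\end{align*}
The first formula applied to $u_t^2$ yields the identity for $\int_Kuv$. Next take $f_t=|\nabla u_t|^2-\lambda u_t^2$ and $g_t=\beta u_t^2$, with $\lambda$ frozen at $t=0$, so that $\lambda_\beta(K_t)-\lambda=\int_{K_t}f_t+\int_{\partial K_t}g_t$. The boundary condition and its tangential derivative, $\nabla^2u\,\nu\cdot G=-(\beta+A)[G]$, imply that at $t=0$
\begin{align*}
f+\partial_\nu g+Hg&=-q\,,\\
\dot f+\partial_\nu\dot g+H\dot g&=2G\cdot\nabla_\Gamma v+2(\beta H-\beta^2-\lambda)uv\,,\\
\partial_\nu f+\partial_\nu^2g&=2\beta(\lambda+\beta^2)u^2-2(\beta+A)[G]\,,\\
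f+2\partial_\nu g&=|G|^2-(\lambda+3\beta^2)u^2\,.
\end{align*}
By the weak eigenvalue equation, the terms pairing $u$ with $v$ or $\ddot u$ over the undeformed body vanish. Inserting (\ref{graph}) we find $\dot\lambda$, and
\begin{align*}
\ddot\lambda={}&2Q_\lambda(v)+2\beta\ib v^2+4\ib\eta\big(G\cdot\nabla_\Gamma v+(\beta H-\beta^2-\lambda)uv\big)\\
&+\ib\big(qA^{-1}[\nabla_\Gamma\eta]+\beta u^2|\nabla_\Gamma\eta|^2\big)\\
&+\ib\eta^2\Big(2\beta(\lambda+\beta^2)u^2-2(\beta+A)[G]\Big)\\
&+\ib\eta^2\Big(H|G|^2-H(\lambda+3\beta^2)u^2+\beta(H^2-|A|^2)u^2\Big)\,.
\end{align*}
The three terms $2\beta v^2-4\beta^2\eta uv+2\beta^3u^2\eta^2$ form the square $2\beta(v-z\eta)^2$. Writing $v=z\eta+(v-z\eta)$ in $4\eta(\beta H-\lambda)uv$, we arrive at (\ref{robin}).

In the Dirichlet case we differentiate the equation, the normalization and the condition $U_t(x+tX)=0$. The first derivatives give
\begin{equation}\label{V}
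(\Delta+\Lambda)V=-\dot\Lambda U\,,\qquad \int_KUV=0\,,\qquad V|_{\partial K}=Z\eta\,,
\end{equation}
and Green's formula gives $\dot\Lambda$. In the same way the second derivatives give
$$
\ddot\Lambda=-\ib Z\ddot U=\ib Z\big(2X\cdot\nabla V+\nabla^2U[X]\big)\,.
$$
On the boundary $\nabla^2U[\nu]=HZ$, $\nabla^2U\,\nu\cdot\tau=-\tau\cdot\nabla_\Gamma Z$ and $\nabla^2U[\tau]=-ZA[\tau]$. The last bracket thus equals $2\eta\,\partial_\nu V+ZA^{-1}[\nabla_\Gamma\eta]+HZ\eta^2$. Since $\ib V\partial_\nu V=Q_\Lambda(V)$ by (\ref{V}), this proves (\ref{dir}).

Finally, $\varphi=\tilde V-V$ belongs to $H^1_0(K)$ and is orthogonal to $U$. Hence $Q_\Lambda(V,\varphi)=0$ by (\ref{V}), and $Q_\Lambda(\varphi)\ge C^{-1}\|\varphi\|^2_{H^1}$ by (\ref{AC}). Both claims in (\ref{min}) follow, the second one from $Q_\Lambda(\varphi)=Q_\Lambda(\tilde V,\varphi)$.
\end{proof}

\section{Concavity under Minkowski addition}

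\subsection{The Dirichlet limit}

The constants in (\ref{small}) do not involve a lower bound on the curvature, and we want to keep this feature in the rest of the argument. For this purpose we express $\ddot\Lambda$ through interior quantities, which survive the passage to a limit in $\KK$.

\begin{theorem}\label{ident}
Let $K\in\KK_+$ and $\eta\in C^\infty(S^{n-1})$, and put $\xi:=W^{-1}\nabla(V/U)$. Then
\begin{equation}\label{id}
\ddot\Lambda=2\int_KU^2\sum_{k=1}^nW[\partial_k\xi]\,.
\end{equation}
\end{theorem}
\begin{proof}
The function $w(x,t)=\log U_t(x)$ satisfies $\Delta w+|\nabla w|^2=-\Lambda(K_t)$. At $t=0$ put $\psi=\dot w=V/U$ and
$$
\mathcal L:=\Delta+2\nabla w\cdot\nabla=U^{-2}\,\mathrm{div}\,U^2\nabla\,.
$$
Differentiating the equation twice in $(x,t)$ we obtain
$$
\mathcal L\ddot w=-\ddot\Lambda-2|\nabla\psi|^2\,,\qquad \mathcal L\nabla\psi=2W\nabla\psi\,,\qquad \mathcal LW=2W^2\,.
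$$
The second derivative of $w$ in a direction $(\zeta,1)$ equals $\ddot w+2\zeta\cdot\nabla\psi-W[\zeta]$. Its maximum over $\zeta\in\R^n$ is attained at $\xi$; call it $\Theta$. With summation over $k$,
\begin{align*}
\mathcal L(2\xi\cdot\nabla\psi)&=2\mathcal L\xi\cdot\nabla\psi+4\partial_k\xi\cdot\partial_k\nabla\psi+4W\xi\cdot\nabla\psi\,,\\
\mathcal L(W[\xi])&=2\mathcal L\xi\cdot W\xi+4\partial_k\xi\cdot(\partial_kW)\xi+2W[\partial_k\xi]+2|W\xi|^2\,.
\end{align*}
Using $W\xi=\nabla\psi$ and the derivative of this relation, we conclude that
\begin{equation}\label{Th}
\mathcal L\Theta=-\ddot\Lambda+2\sum_kW[\partial_k\xi]\,.
\end{equation}

Next we check that $\Theta$ is bounded; here the constants may depend on $K$ and $\eta$. The distance from $x\in K_t$ to $\partial K_t$ is
$$
d(x,t)=\min_{\theta\in S^{n-1}}\big(h_K(\theta)+t\eta(\theta)-x\cdot\theta\big)\,.
$$
It is concave in $(x,t)$ and smooth near the boundary. By the Hopf lemma, $w=\log d+g$ there, with $g$ smooth up to the boundary. Let $x$ be close to $\partial K$ and let $X$ be the vector (\ref{X}) at the nearest boundary point. Then $d(x+tX,t)$ does not depend on $t$. The vector $(X,1)$ is therefore annihilated by the differential of $d$, and also by its Hessian, the latter being semidefinite. The second derivative of $w$ in the direction $(X+\zeta,1)$ is thus
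$$
-\frac{(\zeta\cdot\nabla d)^2}{d^2}+\frac{\nabla^2d\,[\zeta]}{d}+O(1+|\zeta|^2)\,.
$$
As the curvatures of $\partial K$ are positive, the first two terms add up to at most $-c|\zeta|^2/d$ with some $c>0$. This bounds $\Theta$ from above for small $d$, and the choice $\zeta=0$ bounds it from below.

Take now a smooth nondecreasing $\chi$ which vanishes on $[0,1]$ and equals one on $[2,\infty)$, and put $\chi_\varepsilon=\chi(U/\varepsilon)$. The functions $\mathrm{div}(U^2\nabla\chi_\varepsilon)$ are uniformly bounded and supported in $\{U\le2\varepsilon\}$. Consequently,
$$
\int_KU^2\chi_\varepsilon\,\mathcal L\Theta=\int_K\Theta\,\mathrm{div}(U^2\nabla\chi_\varepsilon)\to0\qquad\text{as }\varepsilon\to0\,,
$$
and (\ref{id}) follows from (\ref{Th}) by monotone convergence.
\end{proof}

\subsection{The inequality for strong coupling}

We can now state the central result of the paper.

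\begin{theorem}\label{main}
Let $n\ge2$, $r,D>0$ and $0<\gamma<\frac12$. There exist $\beta_0,c>0$, depending only on these parameters, such that (\ref{BM}) holds for all $\beta\in[\beta_0,\infty]$, all $K_0,K_1\in\KK(r,D)$ and all $t\in[0,1]$.
\end{theorem}

We first prove its infinitesimal version.

\begin{lemma}\label{hess}
There are $\beta_0,c>0$, depending only on $n,D,\gamma$, such that
$$
\ddot\lambda-(1+\gamma)\,\dot\lambda^2/\lambda\ge c\,\nn{\eta}^2
$$
whenever $\beta_0\le\beta<\infty$, $K\in\KK_+$, and $\eta$ is smooth with $\ib\eta\nu=0$.
\end{lemma}
\begin{proof}
Suppose the contrary. Then there are $\beta_j\to\infty$, $K_j\in\KK_+$ and $\eta_j$ with $\int_{\partial K_j}\eta_j\nu_j=0$ such that
\begin{equation}\label{contra}
\nn{\eta_j}^2+\|v_j\|^2_{L^2(K_j)}=1\,,\qquad
\limsup_{j\to\infty}\Big(\ddot\lambda_j-(1+\gamma)\dot\lambda_j^2/\lambda_j\Big)\le0\,.
\end{equation}
The normalization is possible because $v$ depends linearly on $\eta$. We pass to subsequences without further notice, and symbols without an index refer to the limits. By Sec.~\ref{geom} we may assume that $K_j\to K$, so that Lemma~\ref{conv} applies. By (\ref{norms}) we may assume that $\eta_j\to\eta$ weakly in $H^1(\partial K)$ and strongly in $H^{1/2}(\partial K)$. Then $\ib\eta\nu=0$, and both $\dot\lambda_j$ and $\dot\Lambda_j$ converge to $m:=-\ib Z^2\eta$. The numbers $J_j\ge0$ defined in (\ref{dir}) are bounded, so we may also assume that $J_j\to J_*\ge0$.

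\emph{Step 1: the limit of the Robin variation.} Functions of class $C^{2/3}$ are multipliers in $H^{1/2}$. Using the duality of $H^{1/2}$ and $H^{-1/2}$ in the boundary charts, together with (\ref{G}), we get
\begin{align*}
\Big|\int_{\partial K_j}\eta_jG_j\cdot\nabla_\Gamma v_j\Big|
&\le C\|G_j\|_{C^{2/3}}\|\eta_j\|_{H^{1/2}}\|v_j\|_{H^{1/2}(\partial K_j)}\\
&\le C\beta_j^{-1/12}\|v_j\|_{H^1(K_j)}\,.
\end{align*}
The modulus of the term of (\ref{robin}) linear in $v-z\eta$ is at most $\beta_j\|v_j-z_j\eta_j\|^2_{L^2(\partial K_j)}+C/\beta_j$. We drop the nonnegative term containing $\beta u^2|\nabla_\Gamma\eta|^2$, and apply (\ref{small}) and $\|z_j-Z_j\|_\infty\to0$ to the others. The outcome is
$$
\ddot\lambda_j\ge J_j+2Q_{\lambda_j}(v_j)+\beta_j\|v_j-z_j\eta_j\|^2_{L^2(\partial K_j)}-o(1)\big(1+\|v_j\|_{H^1}\big)\,.
$$
By (\ref{contra}) the left-hand side is bounded from above. Hence $v_j$ is bounded in $H^1$ and $v_j-z_j\eta_j\to0$ in $L^2$ of the boundary. We may assume that $v_j\to v$ weakly in $H^1(K)$ and strongly in $L^2(K)$. The limit has the trace $Z\eta$. It is orthogonal to $U$, since $\int u_jv_j=O(\beta_j^{-2})$ by Lemma~\ref{var}. Weak lower semicontinuity gives
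\begin{equation}\label{lim}
J_*+2Q_\Lambda(v)\le(1+\gamma)\,m^2/\Lambda\,.
\end{equation}

\emph{Step 2: comparison with the Dirichlet variation.} We have $Z_j\eta_j\to Z\eta$ in $H^{1/2}(\partial K)$. Add to $v$ an $H^1$ extension of the difference which tends to zero, transport the sum to $K_j$ by $\Psi_j$, and subtract its projection on $U_j$. This produces functions $\tilde V_j\perp U_j$ with the traces $Z_j\eta_j$ which converge to $v$ in $H^1$. By (\ref{dir}), (\ref{min}) and (\ref{lim}),
$$
\limsup_{j\to\infty}\ddot\Lambda_j\le J_*+2Q_\Lambda(v)\le(1+\gamma)\,m^2/\Lambda\,.
$$
On the other hand, $\liminf\ddot\Lambda_j\ge\frac32m^2/\Lambda$ by (\ref{BL}). As $\gamma<\frac12$, it follows that
\begin{equation}\label{zero}
m=0\,,\qquad \ddot\Lambda_j\to0\,.
\end{equation}

\emph{Step 3: the limiting deformation is trivial.} By (\ref{min}) the functions $V_j$ are bounded in $H^1$, so we may assume that they converge weakly to a function $V$ with the trace $Z\eta$. The eigenvalue equation, (\ref{V}) and interior elliptic estimates show that $U_j\to U$ and $V_j\to V$ with all derivatives on compact subsets of the interior of $K$. In particular, the bound $W\ge\pi^2D^{-2}$ passes to the limit, and $\xi_j$ converges locally in $C^1$ to $\xi=W^{-1}\nabla(V/U)$.

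Theorem~\ref{ident} and (\ref{zero}) now imply that $\xi$ is a constant vector $a$. This means that $\nabla(V/U)=-\nabla(a\cdot\nabla\log U)$, or
$$
V=-a\cdot\nabla U+\mathrm{const}\cdot U\,.
$$
Taking the traces we get $Z\eta=Z\,a\cdot\nu$, hence $\eta=a\cdot\nu$. The condition $\ib\eta\nu=0$ forces $a=0$, and so $\eta=0$.

Thus $v$ lies in $H_0^1(K)$ and is orthogonal to $U$. The form $Q_\Lambda$ is positive definite on such functions, so (\ref{lim}) with $m=0$ gives $v=0$ and $J_*=0$. Since $H\ge0$ and $\min Z>0$, the relations $J_j\to0$ and $\eta=0$ imply $\nn{\eta_j}\to0$. We also have $\|v_j\|_{L^2}\to0$, which contradicts (\ref{contra}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As before we put $r=1$. Let first $K_0,K_1\in\KK_+$ and $\beta_0\le\beta<\infty$. Then $K_t\in\KK_+$ for all $t\in[0,1]$, and the segment is generated by $\eta=h_{K_1}-h_{K_0}$.

Fix $t$. Subtracting $a\cdot\theta$ from $\eta$ only translates the neighbouring bodies, so it does not affect $\dot\lambda$ and $\ddot\lambda$. The matrix $\int_{\partial K_t}\nu\otimes\nu$ is positive definite, hence $a$ can be chosen so that Lemma~\ref{hess} applies to $\eta-a\cdot\nu$ on $K_t$. By (\ref{norms}) we have $\nn{\eta-a\cdot\nu}\ge\delta(K_0,K_1)$. Since $\lambda\le C$, we obtain
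$$
\frac{d^2}{dt^2}\,\lambda_\beta(K_t)^{-\gamma}
=-\gamma\lambda^{-\gamma-1}\Big(\ddot\lambda-(1+\gamma)\frac{\dot\lambda^2}{\lambda}\Big)\le-2c'\,\delta(K_0,K_1)^2
$$
with $c'=c'(n,D,\gamma)>0$. Integrating twice gives (\ref{BM}).

For general $K_i=L_i+B\in\KK$ we approximate $L_i$ by smooth positively curved bodies and use the result just proved with $D+1$ in place of $D$. The eigenvalue is continuous and $\delta$ is lower semicontinuous under this approximation, so the inequality persists. The case $\beta=\infty$ follows by letting $\beta\to\infty$.
\end{proof}

\begin{remarks}\label{rem}\rm
(a) The theorem is false for $\gamma\ge\frac12$ as soon as $D>2r$. For the ball of radius $R$, the number $x=R\sqrt\lambda$ is the first positive root of $g(x)=x/(\beta R)$, where $g=J_{n/2-1}/J_{n/2}$ is a ratio of Bessel functions. We have $g'=-1-g^2+(n-1)g/x$, so at the first positive zero $x_0$ of $g$ one finds $g'=-1$ and $g''=-(n-1)/x_0$. The implicit function theorem yields an expansion in powers of $1/(\beta R)$,
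$$
\lambda_\beta(RB)^{-1/2}=\frac R{x_0}\Big(1+\frac1{\beta R}+\frac{n-1}{2\beta^2R^2}+\dots\Big)\,,
$$
convergent for large $\beta R$. This function is strictly convex in $R$ when $\beta R$ is large. Concavity of $\lambda_\beta^{-\gamma}$ with $\gamma\ge\frac12$ would make it concave.

\smallskip\noindent
(b) To see the role of the curvature bound, let $n\ge3$ and use $u$ itself as a trial function in (\ref{ray}) on $K_t$. The expansions from the proof of Lemma~\ref{var} give
$$
\ddot\lambda\le\ib\big(qA^{-1}[\nabla_\Gamma\eta]+\beta u^2|\nabla_\Gamma\eta|^2\big)+C_{K,\beta}\|\eta\|^2_{L^2(\partial K)}\,.
$$
In a principal direction with curvature $\kappa$, the coefficient of the quadratic form under the integral is at most $\kappa^{-1}u^2\big(\beta^2+\lambda-\beta(H-\kappa)\big)$. If $H-\kappa>\beta+\lambda/\beta$ at some point, then $\ddot\lambda<0$ for an $\eta$ supported near that point and oscillating rapidly in that direction.

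The constant trial function shows that $\lambda/\beta\le|\partial K|/|K|$. Take for $K$ a smoothed version of a cube of size comparable to $D$, rounded with a radius slightly larger than $r\ll D$. Near the vertices all its curvatures are close to $1/r$, and we conclude that $\beta_0\ge(n-2)/r-C(n)/D$.

\smallskip\noindent
(c) By Lemma~\ref{var}, the Robin counterpart of the surface area measure is the image $\mu_K$ of $q\,d\sigma$ under the Gauss map. Let $K_0,K_1\in\KK_+$ and $\beta\ge\beta_0$. If $\mu_{K_0}=\mu_{K_1}$, then $t\mapsto\lambda_\beta(K_t)$ has equal derivatives at $t=0$ and $t=1$. By Lemma~\ref{hess} its second derivative is at least $c\,\delta(K_0,K_1)^2$. Hence the two bodies are translates of each other.
\end{remarks}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: Proof of Theorem~\ref{unif}}

Put $p=4n$. For $U$ the claim is the standard $W^{2,p}$ estimate in $C^{1,1}$ domains \cite[Chap.~9]{GT}. For $u$ we have to make sure that the constant depends neither on $\beta$ nor on derivatives of the curvature. Uniform $H^m$ estimates, which require more smoothness when $m>2$, can be found in \cite{CF}.

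We begin with the halfspace $\{(y,s):s>0\}$. Let $\varphi\in W^{2,p}$ have bounded support and satisfy $\partial_s\varphi=\beta\varphi$ at $s=0$. Following the classical method of images for the Robin condition, we extend it by
$$
(\mathcal E\varphi)(y,-s):=\varphi(y,s)-2\beta\int_0^se^{-\beta(s-\sigma)}\varphi(y,\sigma)\,d\sigma\,,\qquad s>0\,.
$$
The boundary condition ensures that the values and the first derivatives match at $s=0$, so $\mathcal E\varphi\in W^{2,p}(\R^n)$. It also ensures, after two integrations by parts, that $\Delta\mathcal E\varphi=\mathcal E\Delta\varphi$. By Young's inequality the norm of $\mathcal E$ in $L^p$ is at most $4$. The Calder\'on--Zygmund inequality in $\R^n$ therefore gives
\begin{equation}\label{CZ}
\|\nabla^2\varphi\|_p\le C(n)\|\Delta\varphi\|_p\,,
\end{equation}
independently of $\beta$.

Next we flatten the boundary in a way which preserves the boundary condition. Near a given point let $Y(y)$ be the graph parameterization of $\partial K$ over the tangent plane, and let $N(y)$ be the inner unit normal. Both $\nabla Y$ and $N$ have uniformly bounded Lipschitz constants. With a mollifier $\omega$ on $\R^{n-1}$ put
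$$
\Phi(y,s):=Y(y)+s\int\omega(y')\,N(y+sy')\,dy'\,.
$$
Integration by parts shows that each first derivative of the last term has the form $\int\tilde\omega(y')N(y+sy')\,dy'$ with a fixed smooth kernel $\tilde\omega$. Thus $\Phi$ is uniformly of class $C^{1,1}$. Moreover, $\partial_s\Phi(y,0)=N(y)$ and the differential of $\Phi$ at the origin is the identity. Hence $\Phi$ maps a half-cylinder of uniform size onto a neighbourhood of the point in $K$, and $\varphi=u\circ\Phi$ satisfies $\partial_s\varphi=\beta\varphi$ at $s=0$.

In these coordinates the Laplacian has bounded first-order coefficients, and its leading coefficients are uniformly Lipschitz and equal to $\delta_{ik}$ at the origin. Multiply $\varphi$ by a cutoff function independent of $s$ near $s=0$, which preserves the boundary condition. If its support is small enough, the deviation of the leading coefficients from $\delta_{ik}$ is absorbed by the left-hand side of (\ref{CZ}). Summing over a finite cover and adding the interior estimate, we get
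$$
\|u\|_{W^{2,p}(K)}\le C\big(\|\Delta u\|_{L^p(K)}+\|u\|_{W^{1,p}(K)}\big)\le C\|u\|_{W^{1,p}(K)}\,,
$$
because $\lambda\le C$. The interpolation inequality $\|u\|_{W^{1,p}}\le\varepsilon\|u\|_{W^{2,p}}+C_\varepsilon\|u\|_{L^2}$ and the normalization of $u$ yield the $W^{2,p}$ bound. The H\"older bound follows from Morrey's embedding.

\end{document}
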